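\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\def\A{\mathrm{A}} \def\Aut{\mathrm{Aut}} \def\C{\mathrm{C}} \def\D{\mathrm{D}}
\def\Cen{\mathbf{C}} \def\Nor{\mathbf{N}} \def\Ga{{\it\Gamma}}
\def\PGL{\mathrm{PGL}} \def\PSL{\mathrm{PSL}} \def\diag{\mathrm{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[Common divisor graphs of diameter four]{Transitive permutation groups with common divisor graph of diameter four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that the upper bound $4$ of Isaacs and Praeger for the diameter of the common divisor graph of a transitive permutation group is attained. For finite groups with a soluble or regular transitive normal subgroup, we prove that the sharp bound is $3$.
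\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set. The \emph{subdegrees} of $G$ are the lengths of the orbits of a point stabilizer. The \emph{common divisor graph} $\Ga(G)$, also called the \emph{IP-graph}, has as vertices the subdegrees greater than $1$, two of them being adjacent if they are not coprime. For example, if $N\times N$ acts on a finite group $N$ by left and right multiplication, then the subdegrees are the conjugacy class sizes of $N$. In this case Bertram, Herzog and Mann~\cite{BHM1990} showed that a connected component has diameter at most $4$, and Chillag, Herzog and Mann~\cite{CHM1993} lowered the bound to $3$. In 1993, Isaacs and Praeger~\cite{IP1993} proved that for every transitive group with finite subdegrees, $\Ga(G)$ has at most two components, each of diameter at most $4$. Their theorem has been followed by work on the disconnected case~\cite{Kaplan1997}, on association schemes~\cite{Camina2008} and on fusion categories~\cite{NP2014}; see also the survey~\cite{Lewis2008}.

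The bound $3$ has since been extended to the conjugacy classes lying in a normal subgroup~\cite{BFM2015} and to the $p$-regular classes~\cite{CMP2025}. Outside the setting of conjugacy classes, however, the bound has stayed at $4$. This is so even for the orbits of a group of automorphisms, where Properzi and Van Antwerpen~\cite{PV2023} recently obtained the bound $4$ for two graphs attached to a finite skew brace. The theorem of Isaacs and Praeger thus leaves the following question, which to our knowledge has been open since it appeared.

\begin{question}\label{que-1}
Is there a transitive permutation group whose common divisor graph has diameter $4$, or can the bound be lowered to $3$ as it can for conjugacy classes?
\end{question}

We settle Question~\ref{que-1} by constructing infinitely many finite groups for which the diameter is $4$. The first of them has degree $132$.

\begin{theorem}\label{thm-four}
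Let $t\geqslant2$ be an integer, $R=\PGL_2(11)$, $T=\PSL_2(11)<R$, $H$ be a subgroup of $T$ isomorphic to $\A_5$, and $\Lambda$ be the set of right cosets of $H$ in $R$. Let $F=\C_3\wr\C_t$ in its imprimitive action on $I=\{1,\dots,3t\}$, and take
$$
B=\{(r_1,\dots,r_{3t})\in R^{3t}\mid Tr_1=\dots=Tr_{3t}\}\quad\text{and}\quad G=B{:}F\leqslant R\wr F.
$$
Then $G$ is a transitive group of degree $66t$ on $\Lambda\times I$, its set of subdegrees is $\{1,5,6,10,11,33\}$, and $\Ga(G)$ is the path
$$
5\ \text{---}\ 10\ \text{---}\ 6\ \text{---}\ 33\ \text{---}\ 11.
$$
In particular, $\Ga(G)$ has diameter $4$.
\end{theorem}

Our construction resembles that of vertex-primitive $2$-arc-transitive digraphs by Giudici, Li and Xia~\cite{GLX2017}. They express transitivity on paths $u,v,w$ as a factorization $G_v=G_{uv}G_{vw}$, and they realize one by means of two classes of subgroups $\A_5$ of $\A_6$ that fuse in a larger group. Coprime subdegrees always give a factorization of this form. We use the two classes of subgroups $\A_5$ of $\PSL_2(11)$, which fuse in $\PGL_2(11)$, to realize $\A_5=\A_4\D_{10}$. The $5\cdot6$ paths from a given point then end in only $10$ points, so that the prime $3$ is lost.

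Such a loss is necessary for diameter $4$ (see Lemma~\ref{lem-triple}). By showing when it cannot happen, we improve the bound of Isaacs and Praeger for a large class of groups.

\begin{theorem}\label{thm-three}
Let $G$ be a finite transitive permutation group. Suppose that $G$ has a transitive normal subgroup $N$ whose point stabilizers lie in a soluble normal subgroup of $N$. Then every connected component of $\Ga(G)$ has diameter at most $3$. In particular, this holds if $G$ is soluble or has a regular normal subgroup.
\end{theorem}

\begin{corollary}\label{cor-aut}
Let a group $A$ act by automorphisms on a finite group $N$. Then every connected component of the common divisor graph on the lengths of the nontrivial $A$-orbits has diameter at most $3$.
\end{corollary}

Corollary~\ref{cor-aut} contains the bounds of~\cite{CHM1993} and~\cite{BFM2015} for finite groups, and it lowers the bound of~\cite{PV2023} for both graphs of a skew brace from $4$ to $3$. The number $3$ is best possible in Theorem~\ref{thm-three} and in Corollary~\ref{cor-aut} (see Remark~\ref{rem-sharp}). The classification of finite simple groups enters the proof only through Lemma~\ref{DGPS}, which is not needed when $G$ is soluble.

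All our groups of diameter $4$ are built from the same simple group, and this suggests a further question.

\begin{question}
Does every finite transitive group $G$ such that $\Ga(G)$ has diameter $4$ have a section isomorphic to $\PSL_2(11)$?
\end{question}

\section{Preliminaries}

From now on all groups are finite. Let $G$ be a transitive permutation group on $\Omega$. For $u,v\in\Omega$ write
$$
n(u,v)=|G_u{:}G_{uv}|=|G_v{:}G_{uv}|.
$$
For any fixed $v$, the subdegrees of $G$ are exactly the numbers $n(u,v)$ with $u\in\Omega$. Vertices in different components of $\Ga(G)$ are regarded as being at infinite distance.

The first two lemmas go back in substance to~\cite{BHM1990,IP1993}. We prove them in the language of factorizations of~\cite[Section~2]{GLX2017}, since that is the form in which we need them.

\begin{lemma}\label{Coprime}
Let $u,v,w\in\Omega$ be such that $a=n(u,v)$ and $c=n(v,w)$ are coprime, and let $p=|G_{uw}{:}G_{uvw}|$ and $L=\langle G_u,G_v\rangle$. Then the following hold.
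\begin{itemize}
\item[(a)] $G_v=G_{uv}G_{vw}$.
\item[(b)] $n(u,w)=ac/p$ and $p\leqslant a$.
\item[(c)] If $p=a$, then $L\subseteq G_vG_w$ and $|L{:}G_v|$ divides $c$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroups $G_{uv}$ and $G_{vw}$ have coprime indices in $G_v$. This gives part~(a), and also $|G_v{:}G_{uvw}|=ac$. As $|G_u|=|G_v|$, we obtain
$$
ac=|G_u{:}G_{uvw}|=n(u,w)p.
$$
Moreover, $p|G_{uv}|=|G_{uv}G_{uw}|\leqslant|G_u|=a|G_{uv}|$, which proves part~(b).

If $p=a$, then equality holds here and so $G_u=G_{uv}G_{uw}$. Together with part~(a) this yields
$$
G_uG_w=G_{uv}G_w=G_vG_w.
$$
Hence $G_vG_w$ is invariant under left multiplication by both $G_u$ and $G_v$. It is therefore a union of right cosets of $L$, one of which is $L$ itself. Since $|G_vG_w|=c|G_v|$, part~(c) follows.
\end{proof}

\begin{lemma}\label{Far}
Let $u,v,w\in\Omega$, $a=n(u,v)$, $c=n(v,w)$ and $L=\langle G_u,G_v\rangle$. Suppose that $1<a<c$ and that $a$ and $c$ are at distance at least $3$ in $\Ga(G)$. Then $L\subseteq G_vG_w$ and $|L{:}G_v|$ divides $c$.
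\end{lemma}

\begin{proof}
By Lemma~\ref{Coprime}(b), the subdegree $k=n(u,w)=ac/p$ is at least $c$. If $k>c$, then $k$ divides $ac$ but divides neither $a$ nor $c$, so $k$ is adjacent to both $a$ and $c$. This is contrary to the hypothesis. Thus $p=a$, and Lemma~\ref{Coprime}(c) applies.
\end{proof}

We shall need two facts about orbits of automorphism groups. The first is a theorem of Dolfi, Guralnick, Praeger and Spiga.

\begin{lemma}[{\cite[Theorem~1.2]{DGPS2013}}]\label{DGPS}
Let $H$ be a finite group and $V$ be a nontrivial irreducible module for $H$ over a field. Then the lengths of the $H$-orbits of any two nonzero vectors of $V$ have a common factor greater than $1$.
\end{lemma}

\begin{lemma}\label{Odd}
Let $V$ be a group with no nontrivial normal $2$-subgroup, and let $H\leqslant\Aut(V)$. If every orbit of $H$ on $V$ has odd length, then $|H|$ is odd.
\end{lemma}

\begin{proof}
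Suppose that $H$ contains an involution $j$, and work in $V{:}H$. For $g\in V$, the element $y=g^{-1}g^j=j^gj$ of $V$ is inverted by $j$. Hence the orbit $y^H$ is closed under inversion. Having odd length, it contains an element equal to its own inverse, and so $y^2=1$. Thus $j$ commutes with $j^g$ for every $g\in V$. It follows that $E=\langle j^g\mid g\in V\rangle$ is an abelian $2$-group normalized by $V$, whence $E\cap V=1$. Since $g^{-1}g^j\in E\cap V$ for all $g\in V$, we conclude that $j=1$, a contradiction.
\end{proof}

Finally, recall that a group is never the product of two conjugate proper subgroups, and that groups of odd order are soluble~\cite{FT1963}.

\section{Proof of Theorem~\ref{thm-four}}

In this section $R,T,H$ and $\Lambda$ are as in Theorem~\ref{thm-four}. The simple group $T$ has order $660$ and has two conjugacy classes of subgroups isomorphic to $\A_5$, which are interchanged by the elements of $R\setminus T$ (see~\cite[Page~7]{Atlas}). Let $v\in\Lambda$ be the coset $H$, so that $R_v=H$. As $H<T$ and $|R{:}T|=2$, the group $T$ has two orbits $\Lambda_0$ and $\Lambda_1$ on $\Lambda$, each of length $11$. We label them so that $v\in\Lambda_0$.

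\begin{lemma}\label{lem-22}
The orbits of $H$ have lengths $1$ and $10$ on $\Lambda_0$, and $5$ and $6$ on $\Lambda_1$.
\end{lemma}

\begin{proof}
By a theorem of Burnside, an insoluble transitive group of prime degree is $2$-transitive (see~\cite[\S~3.5]{DM1996}). Applying this to $T$ on $\Lambda_0$ gives the first assertion. The stabilizer of a point of $\Lambda_1$ has the form $r^{-1}Hr$ with $r\in R\setminus T$, and so is not conjugate to $H$ in $T$. Hence $H$ fixes no point of $\Lambda_1$. The proper subgroups of $\A_5$ of index at most $11$ have index $5$, $6$ or $10$, and $11=5+6$ is the only way to write $11$ as a sum of such numbers.
\end{proof}

Take $u,w\in\Lambda_1$ in the $H$-orbits of lengths $5$ and $6$, respectively. The factorization in Lemma~\ref{Coprime}(a) is then $\A_5=\A_4\D_{10}$. As $u$ and $w$ lie in the same $T$-orbit, $n(u,w)=10$, and so $p=3$. The next lemma allows us to add further subdegrees without creating a multiple of $15$.

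\begin{lemma}\label{lem-wreath}
Let $F$ be any transitive group on $I=\{1,\dots,k\}$, and let $S$ be the set of lengths of the orbits of the stabilizer $F_1$ on $I\setminus\{1\}$. Let
$$
B=\{(r_1,\dots,r_k)\in R^k\mid Tr_1=\dots=Tr_k\}\quad\text{and}\quad G=B{:}F\leqslant R\wr F.
$$
Then $G$ is transitive on $\Lambda\times I$, and its set of subdegrees is
$$
\{1,5,6,10\}\cup\{11s\mid s\in S\}.
$$
\end{lemma}

\begin{proof}
The set $B$ is a subgroup of $R^k$ normalized by $F$. The element $g=(r_1,\dots,r_k)f$ of $G$ sends $(\lambda,i)$ to $(\lambda^{r_i},i^f)$. Since $B$ contains $(r,\dots,r)$ for every $r\in R$ and $F$ is transitive on $I$, the group $G$ is transitive.

The element $g$ fixes $(v,1)$ if and only if $f\in F_1$ and $r_1\in H$. In this case $r_1\in T$, and so $r_i\in T$ for all $i$ by the definition of $B$. Therefore
$$
G_{(v,1)}=(H\times T^{k-1}){:}F_1.
$$
The orbits of this group are the sets $O\times\{1\}$, where $O$ is an orbit of $H$ on $\Lambda$, and the sets $\Lambda_0\times J$ and $\Lambda_1\times J$, where $J$ is an orbit of $F_1$ on $I\setminus\{1\}$. The result now follows from Lemma~\ref{lem-22}.
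\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm-four}$]
For $F=\C_3\wr\C_t$, the stabilizer $F_1=\C_3^{t-1}$ fixes the three points of one block and is transitive on each of the other $t-1$ blocks. Thus $S=\{1,3\}$. By Lemma~\ref{lem-wreath}, $G$ is transitive of degree $22\cdot3t$ with set of subdegrees $\{1,5,6,10,11,33\}$. Among the vertices
$$
5,\quad 2\cdot5,\quad 2\cdot3,\quad 3\cdot11,\quad 11,
$$
two have a common prime divisor exactly when they are consecutive in this list. Hence $\Ga(G)$ is a path of length $4$.
\end{proof}

\begin{remark}
One may also consider the graph whose vertices are the primes dividing some subdegree, two primes being adjacent if their product divides a subdegree. Taking $F=(\C_7{:}\C_3)\wr\C_2$ of degree $14$ in Lemma~\ref{lem-wreath}, we obtain the subdegrees $1,5,6,10,33,77$. Here $\Ga(G)$ again has diameter $4$, and so does the graph on primes, which is the path $5,2,3,11,7$.
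\end{remark}

\section{Proof of Theorem~\ref{thm-three}}

We first extract a triple of points from an arbitrary group of diameter $4$.

\begin{lemma}\label{lem-triple}
Let $G$ be transitive on $\Omega$, and suppose that $\Ga(G)$ has two vertices at distance $4$. Then there are $u,v,w\in\Omega$ such that the following hold, where $L=\langle G_u,G_v\rangle$ and $m=|L{:}G_v|$.
\begin{itemize}
\item[(a)] The numbers $n(u,v)$, $n(v,w)$ and $m$ are pairwise coprime.
\item[(b)] Every orbit of $G_v$ on $v^L$ has length coprime to $m$.
\item[(c)] $G_{uw}\not\leqslant G_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a,b,c,d,e$ be a shortest path between two vertices at distance $4$, written so that $a<e$. Choose $u,v,w$ with $n(u,v)=a$ and $n(v,w)=c$. Since $a>1$, we have $G_u\neq G_v$ and so $m>1$. Applying Lemma~\ref{Far} to $u$, $v$ and a point $w'$ with $n(v,w')=e$, we see that $m$ divides $e$. As $a$, $c$ and $e$ are pairwise coprime, part~(a) follows.

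Suppose that $f=n(v,v')$ is not coprime to $m$ for some $v'\in v^L$. Then $f$ is equal or adjacent to $e$, and so $f$ is at distance at least $3$ from $a$. Note that $G_{v'}$ is a subgroup of $L$ conjugate to $G_v$ in $L$. If $f>a$, then Lemma~\ref{Far} applied to $u,v,v'$ gives $L=G_vG_{v'}$. This expresses $L$ as a product of two conjugate proper subgroups, which is impossible. Hence $f<a$. Put $L_0=\langle G_{v'},G_v\rangle$. Lemma~\ref{Far} applied to $v',v,u$ shows that $|L_0{:}G_v|$ divides $a$. This index also divides $m$ because $L_0\leqslant L$, and it is greater than $1$ because $f>1$. This contradicts part~(a), and part~(b) is proved.

Finally, if $G_{uw}\leqslant G_v$, then $ac$ is a subdegree by Lemma~\ref{Coprime}(b). It has a common factor with $a$ and with $d$, so $a$ and $e$ are at distance at most $3$. This contradiction proves part~(c).
\end{proof}

The next lemma will show that conditions~(a) and~(c) are incompatible in suitable semidirect products.

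\begin{lemma}\label{lem-split}
Let $K=V{:}H$ be a semidirect product, and let $X$ and $Z$ be subgroups of $K$ such that
\begin{itemize}
\item[(i)] $|X{:}X\cap H|$ and $|Z{:}Z\cap H|$ are both coprime to $|V|$;
\item[(ii)] $|H{:}X\cap H|$ is coprime to $|H{:}Z\cap H|$.
\end{itemize}
Suppose either that $H/\Cen_H(V)$ is soluble, or that $V$ is elementary abelian and $H$ acts irreducibly on $V$. Then $X\cap Z\leqslant H$.
\end{lemma}

\begin{proof}
Let $K$ act on the right cosets of $H$, which we identify with the elements of $V$. Then $V$ acts by right multiplication, $H$ acts by conjugation, and $H$ is the stabilizer of the identity. The kernel of this action is $\Cen_H(V)$. Factoring out the kernel does not change the indices in~(i), which are orbit lengths, and it replaces the indices in~(ii) by divisors of them. Moreover, the conclusion for the quotient implies the conclusion for $K$. So we may assume that $\Cen_H(V)=1$.

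As $X\cap V$ is normal in $X$ and meets $H$ trivially, we have
$$
|X\cap V|=|(X\cap V)(X\cap H){:}X\cap H|.
$$
This number divides both $|V|$ and $|X{:}X\cap H|$, so $X\cap V=1$ by~(i). Similarly $Z\cap V=1$. If $H=1$, then $X=1$ and we are done. Assume from now on that $H\neq1$.

First suppose that $H$ is soluble, and argue by induction on $|V|$. Let $E$ be a minimal normal subgroup of $H$, so that $E$ is an $\ell$-group for some prime $\ell$. By~(ii) and the symmetry between $X$ and $Z$, we may assume that $X\cap H$ contains a Sylow $\ell$-subgroup of $H$. Then $E\leqslant X$, and so
$$
X\cap VE=(X\cap V)E=E.
$$
Since $VE$ is normal in $K$, it follows that $X$ normalizes $E$. Now $H\leqslant\Nor_K(E)$ and $[\Nor_V(E),E]\leqslant V\cap E=1$, whence
$$
X\leqslant\Nor_K(E)=\Cen_V(E){:}H.
$$
Here $\Cen_V(E)<V$ because $H$ is faithful on $V$. Put $Z_1=Z\cap\Nor_K(E)$. Then $Z_1\cap H=Z\cap H$, and so the subgroups $X$ and $Z_1$ of $\Cen_V(E){:}H$ satisfy~(i) and~(ii). By induction, $X\cap Z=X\cap Z_1\leqslant H$.

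Next suppose that $V$ is an irreducible module for $H$ over $\mathbb{F}_\ell$, written additively. The module is nontrivial, and $K$ acts on it by affine transformations. By~(i), the $X$-orbit $O$ of $0$ has length coprime to $\ell$. Hence $X$ fixes the vector
$$
\xi=\frac{1}{|O|}\sum_{y\in O}y.
$$
In the same way $Z$ fixes some vector $\zeta$. Then $|\xi^H|$ divides $|H{:}X\cap H|$ and $|\zeta^H|$ divides $|H{:}Z\cap H|$. By~(ii) and Lemma~\ref{DGPS}, either $\xi=0$ or $\zeta=0$. Thus $X\leqslant H$ or $Z\leqslant H$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm-three}$]
Suppose that some component of $\Ga(G)$ has diameter at least $4$. Then two of its vertices are at distance exactly $4$. Take $u,v,w,L$ and $m$ as in Lemma~\ref{lem-triple}. Since $N$ is transitive, $G=NG_v$ and so $L=(N\cap L)G_v$. Choose a series
$$
1=N_0\lhd N_1\lhd\dots\lhd N_k=N\cap L
$$
of distinct $G_v$-invariant subgroups, each normal in the next, with $k$ as large as possible. Put $L_j=N_jG_v$ for $0\leqslant j\leqslant k$. We have $G_{uw}\leqslant G_u\leqslant L_k$, while $G_{uw}\not\leqslant L_0$ by Lemma~\ref{lem-triple}(c). Hence there is $i\geqslant1$ such that
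\begin{equation}\label{eq1}
G_{uw}\leqslant L_i\quad\text{and}\quad G_{uw}\not\leqslant L_{i-1}.
\end{equation}
Let $V=N_i/N_{i-1}$. By the maximality of $k$, the only $G_v$-invariant normal subgroups of $V$ are $1$ and $V$. So $V$ is either elementary abelian and irreducible under $G_v$, or a direct product of nonabelian simple groups.

We claim that
\begin{equation}\label{eq2}
N_i\cap L_{i-1}=N_{i-1}.
\end{equation}
The left-hand side equals $N_{i-1}(N_i\cap G_v)$, and it is a proper subgroup of $N_i$ because $L_{i-1}\neq L_i$. If $V$ is abelian, then its image in $V$ is a proper $G_v$-invariant subgroup and so is trivial. If $V$ is nonabelian, let $S$ be a soluble normal subgroup of $N$ containing $N_v$. Then $N_i\cap G_v\leqslant N_i\cap S$, and the image of $N_i\cap S$ in $V$ is a soluble normal subgroup and so is trivial. This proves~\eqref{eq2}.

The subgroup $N_{i-1}$ is normal in $L_i$. Write $K=L_i/N_{i-1}$ and $H=L_{i-1}/N_{i-1}$, so that $H$ is the image of $G_v$ in $K$. By~\eqref{eq2} we have $K=V{:}H$, and $|V|=|L_i{:}L_{i-1}|$ divides $m$. Let $X$ and $Z$ be the images in $K$ of $G_u\cap L_i$ and $G_w\cap L_i$, respectively. As $X\cap H$ contains the image of $G_{uv}$, the index $|X{:}X\cap H|$ divides $|G_u\cap L_i{:}G_{uv}|$ and the index $|H{:}X\cap H|$ divides $|G_v{:}G_{uv}|$. Thus both divide $n(u,v)$. Likewise, both $|Z{:}Z\cap H|$ and $|H{:}Z\cap H|$ divide $n(v,w)$. It follows from Lemma~\ref{lem-triple}(a) that conditions~(i) and~(ii) of Lemma~\ref{lem-split} hold. On the other hand, $X\cap Z$ contains the image of $G_{uw}$, so $X\cap Z\not\leqslant H$ by~\eqref{eq1}. We deduce from Lemma~\ref{lem-split} that $V$ is nonabelian and that $H/\Cen_H(V)$ is insoluble.

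In particular $|V|$ is even, and so $m$ is even. The action of $G_v$ on $V$ by conjugation is equivalent to its action on the right cosets of $L_{i-1}$ in $L_i$, which is a quotient of its action on $v^{L_i}\subseteq v^L$. Hence the length of each orbit of $H$ on $V$ divides the length of an orbit of $G_v$ on $v^L$, and so is odd by Lemma~\ref{lem-triple}(b). By Lemma~\ref{Odd}, the group $H/\Cen_H(V)$ has odd order. It is therefore soluble, and this contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor-aut}$]
We may assume that $A\leqslant\Aut(N)$. The group $N{:}A$ acts transitively on $N$ with regular normal subgroup $N$, and its subdegrees are the lengths of the $A$-orbits. Now apply Theorem~\ref{thm-three}.
\end{proof}

\begin{remark}\label{rem-sharp}
Let $N=\mathbb{F}_7^2\oplus\mathbb{F}_7^2$, and let $A$ be the group of all maps
$$
(x,y)\mapsto(x\alpha,\ x\gamma+y\beta),
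$$
where $\alpha=\diag(1,2^i)$ and $\beta=\diag(\pm1,2^j)$ with $i,j\in\{0,1,2\}$, and $\gamma$ is any $2\times2$ matrix over $\mathbb{F}_7$. The $A$-orbits with $x=0$ have lengths $1,2,3,6$, and those with $x\neq0$ have lengths $49$ and $147$. In the common divisor graph, the only neighbor of $2$ is $6$, the only neighbor of $49$ is $147$, and $6$ is adjacent to $147$. So $2$ and $49$ are at distance $3$. Since $N{:}A$ is soluble and $N$ is regular, the bound in Theorem~\ref{thm-three} is attained even when both special hypotheses hold.
\end{remark}

\end{document}
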